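\documentclass[twoside,a4paper,12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lmod}{\text{\rm -mod}}
\newcommand{\sub}{\subseteq}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
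\newcommand{\fv}{\mathfrak v}
\newcommand{\bfp}{\bar{\mathfrak p}}
\newcommand{\bfa}{\bar{\mathfrak a}}
\newcommand{\hU}{\widehat U}

\title[Short proofs for modular finite $W$-algebras]
{Short proofs of the PBW theorem and Skryabin's equivalence for modular finite $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group in characteristic $p>0$ satisfying the standard hypotheses, and let $e\in\g=\Lie G$ be nilpotent. We give short proofs of the main theorems of Goodwin and Topley on the finite $W$-algebra $U(\g,e)$: the PBW theorem, the structure over the $p$-centre, and the modular version of Skryabin's equivalence. The first two are read off from one explicit isomorphism of modules for a unipotent group, and the third from one congruence in $U(\g)$. We use no cohomology, no support varieties and no earlier results on $W$-algebras.
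\end{abstract}

\maketitle

\section{Introduction}

In \cite{PrST} Premet attached a finite $W$-algebra to each nilpotent element of a complex semisimple Lie algebra, and showed that it deforms the coordinate ring of a transverse slice. This is the PBW theorem, of which Gan and Ginzburg gave a cohomological proof in \cite{GG}. In an appendix to Premet's paper, Skryabin \cite{Sk} identified the modules for the $W$-algebra with a category of Whittaker modules.

Now let $\g$ be the Lie algebra of a reductive group over an algebraically closed field $\kk$ of characteristic $p>0$, and let $e\in\g$ be nilpotent. For large $p$, the $W$-algebras obtained by reduction modulo $p$ were studied by Premet \cite{PrCQ}, and Topley \cite{To} proved a version of Skryabin's equivalence for them. Goodwin and Topley \cite{GT} then developed the theory under the standard hypotheses. They define $U(\g,e)$ as the algebra of invariants of a unipotent group $N$ in a generalized Gelfand--Graev module $Q$, and a larger algebra $\hU(\g,e)$ as the invariants of $\n=\Lie N$. Their main results are the PBW theorems for both algebras \cite[Theorems 5.2 and 5.3]{GT}, their structure over the $p$-centres \cite[Theorem 8.4]{GT}, and Skryabin's equivalence together with a matrix algebra theorem \cite[Theorems 9.2 and 9.3]{GT}. Recent work such as \cite{GTW} builds on these results.

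In \cite{GT} the PBW theorem for $U(\g,e)$ comes from a spectral sequence, and the one for $\hU(\g,e)$ from a separate study of $\kk[N]$ as a module for the restricted enveloping algebra $U_0(\n)$. Skryabin's equivalence is proved last. Its proof uses the PBW theorems, results on reduced $W$-algebras from \cite{PrST,PrCQ}, and a passage from all the $p$-central fibres to the whole algebra.

In this paper we prove all five theorems from two observations, which are independent of one another. We now describe the contents.

Sections~\ref{S:prelims} and~\ref{S:walgebra} give the definitions and the geometry of the slice $e+\fv$. The first observation is in Section~\ref{S:PBW}. If $\pi:Q\to\kk[e+\fv]$ is a filtered linear lift of restriction to the slice, then
$$
Q\longrightarrow \kk[N]\otimes\kk[e+\fv],\qquad w\longmapsto\big(n\mapsto\pi(n^{-1}\cdot w)\big)
$$
is a filtered isomorphism of $N$-modules. Taking invariants gives both PBW theorems (Theorem~\ref{T:PBW}), and the result on $p$-centres follows in Section~\ref{S:pcentre}.

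The second observation is in Section~\ref{S:skryabin}. The matrix algebra theorem and the equivalence for $\hU(\g,e)$ are formal consequences of a single relation $\Lambda a\cdot 1=1$ in $Q$. Here $\Lambda$ spans the socle of a local Frobenius algebra and $a\in U(\g)$ is a monomial, and the relation is checked by the Leibniz rule. The PBW theorem enters only in passing from $\hU(\g,e)$ to $U(\g,e)$. Our Theorems~\ref{T:pcentre}, \ref{T:matrix} and~\ref{T:skryabin} do not require the good grading to be integral, or even when $p=2$, as it is in the corresponding part of \cite{GT}.

Several ingredients are due to others. Lemma~\ref{L:slice} and its proof are those of \cite[Lemma 2.1]{GG}. Describing Whittaker modules by functions on $N$ with values in the Whittaker vectors goes back to Kostant \cite{Ko}; see also \cite{Ly,Sk}. Our use of this idea differs in that the target is built from the slice, so that the existence of enough invariants is a conclusion. Section~\ref{S:pcentre} is a filtration argument of the kind used in \cite{PrCQ,GT}. Lemma~\ref{L:congruence} is the top case of a triangular system of identities originating in \cite{Sk}; for modular versions see \cite{SkP}, \cite[Proposition 4.2]{WZ} and the sketch after \cite[Lemma 8.9]{GT}. Our point is that this one case suffices, by Lemma~\ref{L:criterion}. That lemma extends a matrix ring criterion of Agnarsson, Amitsur and Robson \cite{AAR} from $\kk[f]/(f^D)$ to local self-injective algebras, and the way it disposes of a kernel and a cokernel parallels \cite[\S6.2]{GG}.

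We do not revisit the classification of good gradings, the independence results, or the finer normalization of PBW generators in \cite{GT}, and we use none of them.

\section{Preliminaries}\label{S:prelims}

\subsection{Gradings and filtrations}
Degrees are rational numbers with a fixed common denominator. We use two elementary principles.
\begin{itemize}
\item[(P1)] Let $C\to C'$ be a graded homomorphism of polynomial algebras, each on finitely many generators of positive degree. If $C_{>0}/C_{>0}^2\to C'_{>0}/C'^{\,2}_{>0}$ is bijective, then so is $C\to C'$. Indeed it is onto by induction on degree, and $C$ and $C'$ have the same dimension in each degree.
\item[(P2)] Let $\varphi$ be a filtered linear map between spaces whose filtrations are exhaustive and zero in negative degrees. If $\gr\varphi$ is bijective, then, by induction on degree, $\varphi$ is bijective on each filtered piece.
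\end{itemize}
For a subalgebra $C$ of a commutative $\kk$-algebra we write $C^p=\{f^p\mid f\in C\}$.

\subsection{Reductive groups and good gradings}
Let $G$ be a connected reductive group over $\kk$ satisfying the standard hypotheses: its derived group is simply connected, $p$ is good, and $\g$ has a non-degenerate $G$-invariant symmetric form $(\cdot\,,\cdot)$. Let $e\in\g$ be nilpotent, $\chi=(e,\cdot)$ and $d_\chi=\frac12\dim G\cdot e$. We have $\g^e=\Lie G^e$ by \cite[\S2.9]{JaNO}, so $2d_\chi=\dim[\g,e]$.

Fix a \emph{good grading} $\g=\bigoplus_{j\in\mathbb Q}\g(j)$ for $e$. This is the weight decomposition for a cocharacter of a maximal torus $T$, with the weights rescaled by a nonzero rational number, such that $e\in\g(2)$ and $\ad e$ is injective on $\g(j)$ for $j\le-1$. We write $\g(\le c)=\bigoplus_{j\le c}\g(j)$, and so on. We have $\g(j)^{[p]}\sub\g(pj)$, and the form makes $\g(j)$ dual to $\g(-j)$. Hence $\chi$ vanishes on $\g(j)$ for $j\ne-2$, and by transposition $\ad e$ maps $\g(\ge-1)$ onto $\g(\ge1)$. In particular $\omega(x,y)=\chi([x,y])$ is a symplectic form on $\g(-1)$.

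For each root $\alpha$ let $u_\alpha:\kk\to G$ parametrize the root subgroup and put $e_\alpha=du_\alpha(1)$, so that $e_\alpha^{[p]}=0$. If $e_\alpha\in\g(-s)$ and $x\in\g(j)$, then, by considering weights,
\begin{equation}\label{e:root}
u_\alpha(t)\cdot x=x+t[e_\alpha,x]+\sum_{i\ge2}t^ix^{(i)}\qquad\text{with } x^{(i)}\in\g(j-is).
\end{equation}

\subsection{\texorpdfstring{The subalgebras $\m$ and $\n$ and the group $N$}{The subalgebras m and n and the group N}}
Fix an isotropic subspace $\fl\sub\g(-1)$ such that $\fl$ and $\fl^{\perp_\omega}$ are $T$-stable, and set
$$
\m=\fl\oplus\g(<-1),\qquad \n=\fl^{\perp_\omega}\oplus\g(<-1),\qquad \m_\chi=\{y-\chi(y)\mid y\in\m\}.
$$
Then
\begin{equation}\label{e:character}
[\n,\m]\sub\m\cap\ker\chi\qquad\text{and}\qquad\m^{[p]}\sub\m\cap\ker\chi.
\end{equation}
The first inclusion follows from the definition of $\omega$. For the second, $\m$ is spanned by root vectors, so Jacobson's formula gives $\m^{[p]}\sub[\m,\m]$.

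The roots of $\n$ form a closed set lying in an open half-space. So, by \cite[II.1.7]{JaAG}, the products $\prod_\alpha u_\alpha(t_\alpha)$ over these roots, in a fixed order, form a closed subgroup $N$ with $\Lie N=\n$ and $\kk[N]=\kk[t_\alpha]$. We give $t_\alpha$ degree $s\ge1$ when $e_\alpha\in\g(-s)$. By \eqref{e:root}, for $x\in\g(j)$ we have
\begin{equation}\label{e:coaction}
(n\mapsto n^{-1}\cdot x)\ \in\ \bigoplus_i\kk[N]_i\otimes\g(j-i).
\end{equation}
By \eqref{e:root} and \eqref{e:character}, $N$ stabilizes $\m_\chi$. We let $N$ act on $\kk[N]$ by $(g\cdot f)(n)=f(g^{-1}n)$. The resulting vector fields from $\n$ span every tangent space, so $f$ is killed by $\n$ if and only if $df=0$. Thus
\begin{equation}\label{e:kNinv}
\kk[N]^N=\kk\qquad\text{and}\qquad\kk[N]^\n=\kk[N]^p.
\end{equation}

\subsection{The transverse slice}\label{ss:slice}
Identify $S(\g)$ with $\kk[\g]$ by the form, and give it the \emph{Kazhdan grading}, in which $\g(j)$ has degree $j+2$. The zero set of $\m_\chi$ is the $N$-stable affine space $e+\m^\perp$. Choose a graded complement $\bfp$ to $\m$ in $\g$; then $\g^e\sub\g(>-1)\sub\bfp\sub\g(\ge-1)$. The algebra
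$$
R:=\kk[e+\m^\perp]=S(\g)/\m_\chi S(\g)=S(\bfp)
$$
is a polynomial algebra on generators of positive degree, all of which vanish at $e$.

Choose a graded complement $\fv$ to $[\g,e]$ in $\g$. Then $\fv\sub\g(<1)\sub\m^\perp$, and $\fv$ is dual to $\g^e=[\g,e]^\perp$. Putting $\bfa=\bfp\cap\fv^\perp$, we get
$$
\bfp=\g^e\oplus\bfa,\qquad\fv^\perp=\m\oplus\bfa,\qquad\kk[e+\fv]=R/\bfa R=S(\g^e).
$$

\begin{Lemma}\label{L:slice}
We have $\dim\m+\dim\n=2d_\chi$. The action map $\mu:N\times(e+\fv)\to e+\m^\perp$ induces an $N$-equivariant isomorphism of graded algebras
$$
\mu^*:R\longrightarrow\kk[N]\otimes\kk[e+\fv],
$$
where $N$ acts on the first tensor factor only.
\end{Lemma}

\begin{proof}
The map $\ad e$ embeds $\g(<-1)$ in $\g(<1)$ and maps $\g(\ge-1)$ onto $\g(\ge1)$. Hence $\dim[\g,e]=\dim\g(<-1)+\dim\g(\le-1)=\dim\m+\dim\n$.

The differential of $\mu$ at $(1,e)$ is the map $\n\oplus\fv\to\m^\perp$, $(y,v)\mapsto[y,e]+v$. It is injective, since $\n\cap\g^e=0$ and $[\g,e]\cap\fv=0$. It is therefore bijective, since $\dim\n+\dim\fv=\dim\g-\dim\m$. The homomorphism $\mu^*$ is clearly equivariant, and it is graded by \eqref{e:coaction}. On indecomposables it is the transpose of this differential, so (P1) applies.
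\end{proof}

\section{\texorpdfstring{Modular $W$-algebras}{Modular W-algebras}}\label{S:walgebra}

Let $I=U(\g)\m_\chi$ and $Q=U(\g)/I$. The adjoint action makes $Q$ a rational $N$-module, whose differential is the adjoint action of $\n$. For $y\in\m$ and $u\in U(\g)$ we have
\begin{equation}\label{e:leftad}
(y-\chi(y))u+I=[y,u]+I.
\end{equation}
So if $u'+I$ is $\m$-invariant, then $Iu'\sub I$, and the product $(u+I)(u'+I)=uu'+I$ is well defined. This makes $Q^\m$ an algebra and $Q$ a right $Q^\m$-module. As $N$ and $\n$ act on $U(\g)$ by automorphisms and derivations, $Q^N\sub Q^\n$ are subalgebras of $Q^\m$.

\begin{Definition}[{\cite[Definition 4.3]{GT}}]
The \emph{finite $W$-algebra} and the \emph{extended finite $W$-algebra} are $U(\g,e)=Q^N$ and $\hU(\g,e)=Q^\n$, respectively.
\end{Definition}

The \emph{Kazhdan filtration} $F_\bullet U(\g)$ is the algebra filtration obtained by placing $\g(j)$ in degree $j+2$. By the PBW theorem, $F_jU(\g)$ has as a basis the ordered monomials of degree at most $j$ in any homogeneous basis of $\g$, and $\gr U(\g)=S(\g)$. We give $Q$ the quotient filtration and its subspaces the induced filtration.

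Order a homogeneous basis of $\g$ so that a basis of $\bfp$ comes first and a basis of $\m$ last. If $X$ and $Y$ are ordered monomials in these two bases, then $XY+I=\chi(Y)X+I$, and $\chi(Y)=0$ unless $Y$ has Kazhdan degree $0$. So the cosets $X+I$ with $X$ of degree at most $j$ form a basis of $F_jQ$. It follows that
$$
F_jQ=0\ \text{ for } j<0,\qquad F_0Q=\kk,\qquad\gr Q=R,
$$
and that $\gr U(\g)\to\gr Q$ is restriction of functions to $e+\m^\perp$. In particular $\gr U(\g,e)$ and $\gr\hU(\g,e)$ are subalgebras of $R$.

\section{The PBW theorem}\label{S:PBW}

Let $\pi:Q\to\kk[e+\fv]$ be the linear map that sends each basis element $X+I$ to the restriction of the commutative monomial $X$ to $e+\fv$. It is filtered, and $\gr\pi:R\to\kk[e+\fv]$ is restriction. Viewing $\kk[N]\otimes\kk[e+\fv]$ as functions on $N$ with values in $\kk[e+\fv]$, we define
$$
\Phi:Q\longrightarrow\kk[N]\otimes\kk[e+\fv],\qquad\Phi(w)(n)=\pi(n^{-1}\cdot w).
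$$

\begin{Proposition}\label{P:Phi}
The map $\Phi$ is an isomorphism of $N$-modules. It is bijective on each filtered piece, and $\gr\Phi=\mu^*$.
\end{Proposition}

\begin{proof}
For $g\in N$ we have $\Phi(g\cdot w)(n)=\pi(n^{-1}g\cdot w)=\Phi(w)(g^{-1}n)$, so $\Phi$ is equivariant.

Let $\Delta:U(\g)\to\kk[N]\otimes U(\g)$ be the algebra homomorphism given by $\Delta(u)(n)=n^{-1}\cdot u$. By \eqref{e:coaction} it is filtered, and $\gr\Delta$ is the homomorphism $S(\g)\to\kk[N]\otimes S(\g)$ given by the same formula, since the two agree on $\g$. Now $\Phi(u+I)$ is obtained from $\Delta(u)$ by applying $U(\g)\to Q\xrightarrow{\pi}\kk[e+\fv]$ to the second factor. Hence $\Phi$ is filtered, and $\gr\Phi$ sends $f\in R$ to the function
$$
(n,z)\longmapsto(n^{-1}\cdot f)(z)=f(n\cdot z)
$$
on $N\times(e+\fv)$. Thus $\gr\Phi=\mu^*$, and we finish by Lemma~\ref{L:slice} and (P2).
\end{proof}

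Both PBW theorems follow by taking invariants.

\begin{Theorem}\label{T:PBW}
Inside $\gr Q=R$ we have $\gr(Q^N)=R^N$ and $\gr(Q^\n)=R^\n$. The map $\mu^*$ restricts to isomorphisms of graded algebras
$$
\gr U(\g,e)\cong\kk[e+\fv]\qquad\text{and}\qquad\gr\hU(\g,e)\cong\kk[N]^p\otimes\kk[e+\fv],
$$
the first of which is restriction of functions to $e+\fv$.
\end{Theorem}

\begin{proof}
By \eqref{e:kNinv}, the $N$-invariants in $\kk[N]\otimes\kk[e+\fv]$ form the graded subspace $1\otimes\kk[e+\fv]$. By Proposition~\ref{P:Phi}, $\Phi$ maps $Q^N$ onto this subspace, bijectively on each filtered piece. So $\mu^*=\gr\Phi$ maps $\gr(Q^N)$ onto it. By Lemma~\ref{L:slice}, $\mu^*$ is injective and also maps $R^N$ onto it. Hence $\gr(Q^N)=R^N$. The same argument applies to $\n$, with the graded subspace $\kk[N]^p\otimes\kk[e+\fv]$.
\end{proof}

Let $x_1,\dots,x_r$ be a homogeneous basis of $\g^e$, and put $\Theta_i=\Phi^{-1}(1\otimes x_i)\in U(\g,e)$. The symbols $\theta_i$ of the $\Theta_i$ freely generate the polynomial algebra $R^N$, and $\theta_i\equiv x_i$ modulo $\bfa R$. In particular, the ordered monomials in $\Theta_1,\dots,\Theta_r$ form a basis of $U(\g,e)$.

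\section{\texorpdfstring{The $p$-centre}{The p-centre}}\label{S:pcentre}

Recall that $x\mapsto x^p-x^{[p]}$ extends to a $G$-equivariant, $p$-semilinear ring isomorphism $\xi$ from $S(\g)$ onto the $p$-centre $Z_p(\g)$ of $U(\g)$. Let $I_p$ be the ideal of $Z_p(\g)$ generated by $\xi(\m_\chi)$. For $y\in\m$, \eqref{e:character} gives $\xi(y-\chi(y))=(y-\chi(y))^p-y^{[p]}\in I$. Thus $I_p\sub I$, and $\xi$ induces an $N$-equivariant ring homomorphism $\bar\xi:R\to\hU(\g,e)$ with central image. Following \cite{GT}, we put
$$
Z_p(\bfp)=\bar\xi(R),\qquad Z_p(\bfa)=\bar\xi(S(\bfa)),\qquad Z_p(\g,e)=Z_p(\bfp)^N,
$$
and call $Z_p(\g,e)$ the \emph{$p$-centre} of $U(\g,e)$.

\begin{Lemma}\label{L:xi}
The map $\bar\xi$ is injective, so that $Z_p(\bfp)=Z_p(\g)/I_p$ and $Z_p(\g,e)=\bar\xi(R^N)$. For every graded subalgebra $C\sub R$ we have $\gr\bar\xi(C)=C^p$.
\end{Lemma}

\begin{proof}
For $x\in\g(j)$ the element $x^{[p]}$ has Kazhdan degree at most $pj+2<p(j+2)$. So if $f\in R$ is nonzero and homogeneous, then $\bar\xi(f)$ has symbol $f^p\ne0$. All the claims follow.
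\end{proof}

\begin{Theorem}\label{T:pcentre}
$ $
\begin{enumerate}
\item[(i)] Multiplication gives algebra isomorphisms
$$
Z_p(\bfa)\otimes U(\g,e)\cong\hU(\g,e)\cong Z_p(\bfp)\otimes_{Z_p(\g,e)}U(\g,e).
$$
In particular, $U(\g,e)$ and $Z_p(\bfp)$ generate $\hU(\g,e)$, and $U(\g,e)$ maps isomorphically onto $\hU(\g,e)/\bar\xi(\bfa)\hU(\g,e)$.
\item[(ii)] $U(\g,e)$ is free over $Z_p(\g,e)$, and $\hU(\g,e)$ is free over $Z_p(\bfp)$, both of rank $p^{\dim\g^e}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Since $\bfp=\bfa\oplus\g^e$ and $\theta_i\equiv x_i$ modulo $\bfa R$, (P1) shows that $R=S(\bfa)\otimes R^N$ via multiplication. Applying $\bar\xi$ gives $Z_p(\bfp)=Z_p(\bfa)\otimes Z_p(\g,e)$. Lemma~\ref{L:slice} and \eqref{e:kNinv} give $R^\n=R^pR^N$, and hence $R^\n=S(\bfa)^p\otimes R^N$. By Theorem~\ref{T:PBW} and Lemma~\ref{L:xi}, this last equality says that the multiplication map $Z_p(\bfa)\otimes U(\g,e)\to\hU(\g,e)$ is bijective on associated graded spaces. So it is bijective by (P2), and the rest of (i) follows from the decomposition of $Z_p(\bfp)$.

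The algebra $R^N=\kk[\theta_1,\dots,\theta_r]$ is free over $(R^N)^p=\gr Z_p(\g,e)$ on the monomials with all exponents less than $p$. By (P2), the corresponding $p^r$ monomials in the $\Theta_i$ form a basis of $U(\g,e)$ over $Z_p(\g,e)$. By (i) they also form a basis of $\hU(\g,e)$ over $Z_p(\bfp)$.
\end{proof}

\section{Skryabin's equivalence}\label{S:skryabin}

\subsection{A criterion for matrix algebras}
Let $B$ be a finite dimensional self-injective $\kk$-algebra with a nilpotent ideal $J$ of codimension one, and let $b_1,\dots,b_D$ be a basis of $B$. For a left $B$-module $V$ write $V^J=\{v\in V\mid Jv=0\}$. As $J$ is nilpotent, $V^J=0$ only if $V=0$. As $B$ is an indecomposable injective $B$-module, its socle $B^J$ is a line $\kk\Lambda$. As $B$ is noetherian, every free $B$-module is injective.

Let $B\to A$ be a homomorphism of $\kk$-algebras. Put $P=A/AJ$ and $E=P^J=\End_A(P)^\op$. For each left $A$-module $V$, the space $V^J=\Hom_A(P,V)$ is a left $E$-module.

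\begin{Lemma}\label{L:criterion}
Suppose that $\Lambda a-1\in AJ$ for some $a\in A$. Then the following hold.
\begin{enumerate}
\item[(i)] $P$ is a free right $E$-module with basis $b_1a+AJ,\dots,b_Da+AJ$.
\item[(ii)] $A\cong P^{\oplus D}$ as left $A$-modules, and there is an algebra isomorphism $A\cong\Mat_D(E)$ taking each central element $z$ to the scalar matrix $z+AJ$.
\item[(iii)] $P\otimes_E(-)$ and $(-)^J$ are inverse equivalences between $E\lmod$ and $A\lmod$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We claim that, for every $A$-module $V$, the $B$-linear map
$$
\beta_V:B\otimes V^J\longrightarrow V,\qquad b\otimes v\longmapsto bav
$$
is bijective. For $v\in V^J$ we have $\Lambda av=v$, so $\beta_V$ maps $(B\otimes V^J)^J=\Lambda\otimes V^J$ bijectively onto $V^J$. Hence $(\ker\beta_V)^J=0$, and $\beta_V$ is injective. Its image is then a free $B$-module, so it has a $B$-stable complement $V'$ in $V$. The image contains $V^J$, so $(V')^J=0$ and $V'=0$. This proves the claim.

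Taking $V=P$ gives (i).

For (ii), consider the map $A\to P^{\oplus D}$, $u\mapsto(ub_ia+AJ)_i$. Applying $\Hom_A(-,V)$ to it gives the map $(V^J)^{\oplus D}\to V$, $(v_i)\mapsto\sum_ib_iav_i$, which is $\beta_V$. This is bijective for all $V$, so $A\cong P^{\oplus D}$ by Yoneda's lemma. Taking opposite endomorphism algebras gives the second isomorphism.

For (iii), let $W$ be an $E$-module. By (i), the map $b\otimes w\mapsto(ba+AJ)\otimes w$ is an isomorphism of $B$-modules $B\otimes W\to P\otimes_EW$. It sends $\Lambda\otimes w$ to $(1+AJ)\otimes w$, so the unit $W\to(P\otimes_EW)^J$ is bijective. For $W=V^J$ it identifies the counit $P\otimes_EV^J\to V$ with $\beta_V$.
\end{proof}

\subsection{The congruence}
From now on $\fl$ is Lagrangian. Thus $\m=\n$, and this algebra has dimension $d=d_\chi$ by Lemma~\ref{L:slice}. Fix a basis $y_1,\dots,y_d$ of $\m$ with $y_i\in\g(-s_i)$, so that $s_i\ge1$.

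\begin{Lemma}\label{L:congruence}
There is $a\in U(\g)$ such that
$$
(y_1-\chi(y_1))^{p-1}\cdots(y_d-\chi(y_d))^{p-1}\,a\equiv1\pmod I.
$$
\end{Lemma}

\begin{proof}
The pairing $(y,z)\mapsto\chi([y,z])=([e,y],z)$ on $\m\times\g$ has zero left kernel, and it pairs $\g(-s)$ only with $\g(s-2)$. So there are $z_j\in\g(s_j-2)$ with $\chi([y_i,z_j])=\delta_{ij}$. Note that $\chi(z_j)=0$. Put $a_0=z_1^{p-1}\cdots z_d^{p-1}$. By \eqref{e:leftad}, the left hand side with $a_0$ in place of $a$ is congruent to
$$
u=(\ad y_1)^{p-1}\cdots(\ad y_d)^{p-1}(a_0).
$$
The element $z_i$ has Kazhdan degree $s_i$, and $\ad y_i$ lowers Kazhdan degree by $s_i$. Hence $u\in F_0U(\g)$, and $u+I\in F_0Q=\kk$ is a scalar. This scalar is the value at $e$ of the degree zero symbol of $u$, which is given by the same formula computed in $S(\g)$.

Expand that formula by the Leibniz rule. There are $d(p-1)$ derivations and $d(p-1)$ linear factors, and every factor vanishes at $e$. So a term contributes only if each factor receives exactly one derivation. As $\chi([y_i,z_j])=\delta_{ij}$, the total is $((p-1)!)^d=(-1)^d$. We take $a=(-1)^da_0$.
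\end{proof}

\subsection{The equivalence}
For a subspace $\fh\sub\g$, let $U_{\chi,\fh}(\g)$ be the quotient of $U(\g)$ by the ideal generated by the central elements $x^p-x^{[p]}-\chi(x)^p$ for $x\in\fh^\perp$. In particular $U_{\chi,\m^\perp}(\g)=U(\g)/I_pU(\g)$, which is an algebra over $Z_p(\bfp)=Z_p(\g)/I_p$.

\begin{Theorem}\label{T:matrix}
$ $
\begin{enumerate}
\item[(i)] $Q$ is free of rank $p^{d_\chi}$ as a right $\hU(\g,e)$-module.
\item[(ii)] $U_{\chi,\m^\perp}(\g)\cong Q^{\oplus p^{d_\chi}}$ as left $U(\g)$-modules. In particular, $Q$ is a projective generator of $U_{\chi,\m^\perp}(\g)\lmod$.
\item[(iii)] $U_{\chi,\m^\perp}(\g)\cong\Mat_{p^{d_\chi}}\hU(\g,e)$ as $Z_p(\bfp)$-algebras.
\item[(iv)] $U_{\chi,\fv}(\g)\cong\Mat_{p^{d_\chi}}U(\g,e)$ as algebras.
\end{enumerate}
\end{Theorem}

\begin{proof}
We apply Lemma~\ref{L:criterion} with $A=U_{\chi,\m^\perp}(\g)$ and $B=U_0(\m)$. The algebra $B$ has dimension $p^d$. It is self-injective, because the restricted enveloping algebra of any finite dimensional restricted Lie algebra is Frobenius \cite{Be}. It inherits a grading from $\m$ in which the augmentation ideal $J$ lies in negative degrees, so $J$ is nilpotent. The PBW monomial $\Lambda=y_1^{p-1}\cdots y_d^{p-1}$ has the lowest degree occurring in $B$, so $J\Lambda=0$ and $\Lambda$ spans $B^J$.

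By \eqref{e:character}, $y\mapsto y-\chi(y)$ is a Lie algebra homomorphism $\m\to A$, and in $A$ we have $(y-\chi(y))^p=y^{[p]}=y^{[p]}-\chi(y^{[p]})$. So it extends to a homomorphism $B\to A$. Since $I_pU(\g)\sub I$, we have $P=A/AJ=Q$, and $E=Q^\m=\hU(\g,e)$ by \eqref{e:leftad}. Lemma~\ref{L:congruence} is the hypothesis of Lemma~\ref{L:criterion}, which gives (i)--(iii).

Let $K$ be the ideal of $Z_p(\bfp)$ generated by $\bar\xi(\bfa)$. Since $\fv^\perp=\m\oplus\bfa$ and $\chi(\bfa)=0$, we have $A/KA=U_{\chi,\fv}(\g)$. By Theorem~\ref{T:pcentre}(i) we have $E/KE\cong U(\g,e)$. So (iv) is the reduction of (iii) modulo $K$.
\end{proof}

For a $U(\g)$-module $V$, let $V^{\m_\chi}$ be the subspace killed by $\m_\chi$. We regard $U(\g,e)$-modules as $\hU(\g,e)$-modules through the quotient map in Theorem~\ref{T:pcentre}(i).

\begin{Theorem}\label{T:skryabin}
The functors $Q\otimes_{\hU(\g,e)}(-)$ and $(-)^{\m_\chi}$ are inverse equivalences
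$$
\hU(\g,e)\lmod\ \simeq\ U_{\chi,\m^\perp}(\g)\lmod,
$$
and they restrict to inverse equivalences
$$
U(\g,e)\lmod\ \simeq\ U_{\chi,\fv}(\g)\lmod.
$$
\end{Theorem}

\begin{proof}
The first statement is Lemma~\ref{L:criterion}(iii) for the algebras $A$ and $B$ in the previous proof. Both functors commute with the action of $Z_p(\bfp)$. So, for any ideal $K$ of $Z_p(\bfp)$, they restrict to inverse equivalences between the subcategories of modules killed by $K$. Taking $K$ to be generated by $\bar\xi(\bfa)$ gives the second statement.
\end{proof}

Being Morita equivalences, these functors also match up the finitely generated modules.

\begin{Remark}
Let $\eta\in\g^*$ agree with $\chi$ on $\m$, and let $K$ be the corresponding maximal ideal of $Z_p(\bfp)$. Reducing Theorem~\ref{T:matrix}(iii) modulo $K$ shows that the reduced enveloping algebra $U_\eta(\g)$ is a matrix algebra of degree $p^{d_\chi}$ over $W=\hU(\g,e)/K\hU(\g,e)$. By Theorem~\ref{T:pcentre}(i), $W$ is the quotient of $U(\g,e)$ by the ideal generated by $K\cap Z_p(\g,e)$. Moreover $Q/KQ=Q\otimes_{\hU(\g,e)}W$, so Theorem~\ref{T:skryabin} gives
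$$
\End_{U(\g)}(Q/KQ)^\op=(Q/KQ)^{\m_\chi}\cong W.
$$
We thus recover Premet's matrix algebra theorem for $U_\eta(\g)$ from \cite{PrST,PrCQ}, together with the agreement of the two definitions of reduced $W$-algebras \cite[Proposition 8.7]{GT}.
\end{Remark}

\begin{thebibliography}{GTW}

\bibitem[AAR]{AAR} G.~Agnarsson, S.~A.~Amitsur and J.~C.~Robson, \emph{Recognition of matrix rings II}, Israel J. Math. {\bf 96} (1996), 1--13.

\bibitem[Be]{Be} A.~J.~Berkson, \emph{The $u$-algebra of a restricted Lie algebra is Frobenius}, Proc. Amer. Math. Soc. {\bf 15} (1964), 14--15.

\bibitem[GG]{GG} W.~L.~Gan and V.~Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002), no.~5, 243--255.

\bibitem[GT]{GT} S.~M.~Goodwin and L.~W.~Topley, \emph{Modular finite $W$-algebras}, arXiv:1705.06223.

\bibitem[GTW]{GTW} S.~M.~Goodwin, L.~Topley and M.~Westaway, \emph{Parabolic induction for modular finite $W$-algebras}, arXiv:2606.21280.

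\bibitem[Ja1]{JaAG} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Math. Surveys Monogr. {\bf 107}, Amer. Math. Soc., 2003.

\bibitem[Ja2]{JaNO} J.~C.~Jantzen, \emph{Nilpotent orbits in representation theory}, in: Lie theory, Progr. Math. {\bf 228}, Birkh\"auser, 2004, 1--211.

\bibitem[Ko]{Ko} B.~Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. {\bf 48} (1978), 101--184.

\bibitem[Ly]{Ly} T.~E.~Lynch, \emph{Generalized Whittaker vectors and representation theory}, Ph.D. thesis, MIT, 1979.

\bibitem[Pr1]{PrST} A.~Premet, \emph{Special transverse slices and their enveloping algebras}, Adv. Math. {\bf 170} (2002), 1--55.

\bibitem[Pr2]{PrCQ} A.~Premet, \emph{Commutative quotients of finite $W$-algebras}, Adv. Math. {\bf 225} (2010), 269--306.

\bibitem[Sk1]{Sk} S.~Skryabin, \emph{A category equivalence}, appendix to \cite{PrST}.

\bibitem[Sk2]{SkP} S.~Skryabin, \emph{Representations of the Poisson algebra in prime characteristic}, Math. Z. {\bf 243} (2003), 563--597.

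\bibitem[To]{To} L.~W.~Topley, \emph{A Morita theorem for modular finite $W$-algebras}, arXiv:1505.03896.

\bibitem[WZ]{WZ} W.~Wang and L.~Zhao, \emph{Representations of Lie superalgebras in prime characteristic I}, Proc. London Math. Soc. {\bf 99} (2009), 145--167.

\end{thebibliography}

\end{document}
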